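\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\S{\mathfrak{S}}
\def\D{\mathfrak{D}}
\def\A{\mathcal{A}}
\def\exc{\mathsf{exc}}
\def\drop{\mathsf{drop}}
\def\fix{\mathsf{fix}}
\def\inv{\mathsf{inv}}
\def\des{\mathsf{des}}
\def\dep{\mathsf{dep}}
\def\stat{\mathsf{stat}}
\def\cab{31\text{-}2}
\def\bca{2\text{-}31}
\def\acb{13\text{-}2}
\def\bac{2\text{-}13}
\def\tV{\mathtt{V}}
\def\tP{\mathtt{P}}
\def\tE{\mathtt{E}}
\def\tD{\mathtt{D}}
\def\tF{\mathtt{F}}

\begin{document}

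\title[Gamma expansions for patterns of length three]{Gamma expansions and the $(-1)$-phenomenon for patterns of length three: the remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the $\gamma$-expansions of Fu, Tang, Han and Zeng for permutations avoiding a pattern of length three. We prove their conjecture that the excedance polynomial of $123$-avoiding derangements is $\gamma$-positive, with a $q$-analogue that also allows fixed points. In fact, once the sets of cyclic valleys, cyclic peaks and fixed points are prescribed, the excedance polynomial is real-rooted and its $\gamma$-coefficients have a product formula. This gives the joint distribution of fixed points and excedances on $123$-avoiding permutations, the case left open by Elizalde, and its limit law. The limit is not Gaussian, so the conjecture cannot be strengthened to real-rootedness. We also give natural $\gamma$-expansions for the four interpretations of the $(q,t)$-Catalan numbers that lacked one.
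\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{$(q,t)$-Catalan numbers} $C_n(t,q)$ of Fu, Tang, Han and Zeng~\cite{FTHZ} refine the Catalan numbers $C_n=\frac1{n+1}\binom{2n}{n}$ through the continued fraction
\[
\sum_{n\ge0}C_n(t,q)z^n=\cfrac{1}{1-\cfrac{c_1z}{1-\cfrac{c_2z}{\ddots}}},
\qquad c_{2k-1}=q^{k-1},\quad c_{2k}=tq^{k-1}.
\]
Write $\S_n(\tau)$ for the set of permutations of $[n]=\{1,\dots,n\}$ with no subsequence in the same relative order as $\tau$, and $\D_n(\tau)$ for the derangements among them. By \cite{CEKS,LF},
\begin{equation}\label{eq:321}
C_n(tq,q)=\sum_{\pi\in\S_n(321)}t^{\exc\,\pi}q^{\inv\,\pi}.
\end{equation}
A polynomial in $t$ is \emph{$\gamma$-positive with center $m/2$} if it is a nonnegative combination of the polynomials $t^k(1+t)^{m-2k}$. It is then palindromic and unimodal. Its value at $t=-1$ is zero for odd $m$, and is $(-1)^{m/2}$ times the last $\gamma$-coefficient for even $m$. Such evaluations underlie the \emph{$(-1)$-phenomenon} studied in \cite{FTHZ}.

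The main theorems of \cite{FTHZ} express $C_n(t,q)$ in ten ways as $\sum_{\pi\in\S_n(\tau)}t^{\des\,\pi}q^{\stat\,\pi}$ and interpret its $\gamma$-coefficients; see \cite{HP} for later variants. They are then used to classify the $(-1)$-phenomenon for patterns of length three. Two gaps remain. For descents, four of the ten interpretations have no $\gamma$-expansion in their own terms. For excedances, the pattern $321$ is covered by Lin and Fu~\cite{LF} and Lin~\cite{Lin}, and $132$ and $213$ reduce to it by a theorem of Elizalde~\cite{Eli1}, but $123$ is missing. Conjecture~5.11 of \cite{FTHZ} asserts that
\[
G_n(t):=\sum_{\pi\in\D_n(123)}t^{\exc\,\pi}
\]
is $\gamma$-positive and that $(-1)^mG_{2m}(-1)>0$. It is recalled in Vatter's recent problem collection~\cite{Vat}. The pattern $123$ is also the only one of length three for which Elizalde~\cite[Section~7]{Eli2} left the joint distribution of fixed points and excedances undetermined.

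In this paper we close both gaps. Our $q$-statistic for $123$ is the \emph{depth}
\[
\dep\,\pi:=\sum_{i:\,\pi(i)>i}(\pi(i)-i)
\]
of Petersen and Tenner~\cite{PT}. It equals $\inv\,\pi$ when $\pi$ avoids $321$, so the following theorem is the counterpart for $123$ of the $q$-$\gamma$-expansion of \eqref{eq:321}. The remaining definitions are in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
For $n\ge1$ there are polynomials $\gamma_{n,f,k}(q)\in\N[q]$ such that
\begin{equation}\label{eq:main}
\sum_{\pi\in\S_n(123)}t^{\exc\,\pi}y^{\fix\,\pi}q^{\dep\,\pi}
=\sum_{f\ge0}\sum_{k=0}^{\lfloor (n-f)/2\rfloor}\gamma_{n,f,k}(q)\,y^ft^k(1+t)^{n-f-2k}.
\end{equation}
Moreover,
\begin{equation}\label{eq:minus}
\sum_{\pi\in\D_n(123)}(-1)^{\exc\,\pi}q^{\dep\,\pi}=
\begin{cases}(-1)^mF_m(q)&\text{if $n=2m$},\\ 0&\text{if $n$ is odd},\end{cases}
\end{equation}
where $F_m(q)\in\N[q]$ has leading term $C_m^2q^{m^2}$. In particular, Conjecture~5.11 of \cite{FTHZ} holds.
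\end{theorem}

This follows from a set-valued refinement with explicit coefficients. Throughout, $1/a!=0$ for negative integers $a$, and $\binom ab=0$ unless $0\le b\le a$.

\begin{theorem}\label{thm:sets}
Let $V,P,F$ be pairwise disjoint subsets of $[n]$ with $|V|=|P|=v$. Let $H(t)$ be the sum of $t^{\exc\,\pi}$ over all $\pi\in\S_n(123)$ whose sets of cyclic valleys, cyclic peaks and fixed points are $V$, $P$ and $F$. Take $l,r\ge0$ maximal with $\{1,\dots,l\}\subseteq V$ and $\{n-r+1,\dots,n\}\subseteq P$, and put
\[
N=l+r,\qquad p=n-2v-|F|,\qquad c=N-v,\qquad h=2v-N+1\ge1 .
\]
If $c<0$ or $F\not\subseteq\{l+1,n-r\}$, then $H(t)=0$. Otherwise
\[
H(t)=\sum_{k=0}^{\lfloor p/2\rfloor}\Gamma_k\,t^{v+k}(1+t)^{p-2k},
\]
where $\Gamma_k$ is the nonnegative integer
\begin{equation}\label{eq:Gamma}
\Gamma_k=\frac{p!\,N!\,(N+k)!\,\bigl(h(h+2p)(N+k+1)+4kc(v+p+1)\bigr)}
{(N+1)\,k!\,(p-2k)!\,c!\,(c-p+k)!\,(v+k+1)!\,(v+p+1)!}.
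\end{equation}
If $H(t)$ is not identically zero, then all its zeros are real.
\end{theorem}

The same method answers Elizalde's question by a single sum. Set
\[
B(N,e):=\binom Ne-\binom N{e+1},\qquad
w^{(f)}_j(\delta):=\sum_{i=0}^{2-f}(-1)^i\binom{2-f}{i}\binom{2j-2i}{j-i+\delta}.
\]
A $123$-avoiding permutation has at most two fixed points.

\begin{theorem}\label{thm:count}
Let $n=e+d+f\ge1$ with $e,d\ge0$ and $f\in\{0,1,2\}$. The number of $\pi\in\S_n(123)$ with $e$ excedances and $f$ fixed points is
\[
\binom2f\sum_{j=0}^{\min(e,d)}w^{(f)}_j(e-d)\,B(e+d-j,e)\,B(e+d-j,d),
\]
except that $C_e^2$ must be subtracted when $f=1$ and $e=d$.
\end{theorem}

A palindromic polynomial with nonnegative coefficients and only real zeros is $\gamma$-positive. Since $G_n(t)$ is real-rooted for $2\le n\le 10$, and so are all of its nonzero pieces $H(t)$, one might expect it to be real-rooted in general. This is false.

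\begin{theorem}\label{thm:limit}
Let $\pi$ be uniformly distributed on $\S_n(123)$. As $n\to\infty$,
\[
\Bigl(\fix\,\pi,\ \frac{\exc\,\pi-n/2}{n^{1/4}}\Bigr)\longrightarrow\bigl(\Phi,\ \sqrt{R/8}\,Z\bigr)
\]
in distribution. Here $\Phi,R,Z$ are independent, $\Phi$ is binomial with parameters $2$ and $1/4$, $R$ has density $\frac4{\sqrt\pi}x^2\exp(-x^2)$ on $x>0$, and $Z$ is standard normal. Consequently, for each $f\in\{0,1,2\}$ and all large $n$, the excedance polynomial of $\{\pi\in\S_n(123):\fix\,\pi=f\}$ has nonreal zeros.
\end{theorem}

The limit of $\fix\,\pi$ alone is due to Hoffman, Rizzolo and Slivken~\cite{HRS}.

We turn to descents. In \cite[Section~7]{FTHZ} an expansion is called \emph{natural} if its $\gamma$-coefficients use the same pattern and the same statistic as the polynomial being expanded. It is asked there whether entries 7--10 of \cite[Table~1]{FTHZ} have natural expansions. They do, and so \cite[Theorem~1.2]{FTHZ} extends to all ten interpretations.

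\begin{theorem}\label{thm:natural}
Let $(\tau,\stat)$ be one of $(231,\cab)$, $(312,\bca)$, $(213,\acb)$, $(132,\bac)$. For $n\ge1$,
\[
\sum_{\pi\in\S_n(\tau)}t^{\des\,\pi}q^{\stat\,\pi}
=\sum_{k=0}^{\lfloor(n-1)/2\rfloor}\Bigl(\sum_{\pi\in\overline\S_{n,k}(\tau)}q^{\stat\,\pi}\Bigr)t^k(1+t)^{n-1-2k}.
\]
\end{theorem}

Section~\ref{sec:pre} fixes notation and records two classical tools. In Section~\ref{sec:proofs} we count $123$-avoiding permutations of a given cyclic type by a product of two ballot numbers, and deduce Theorems~\ref{thm:main}--\ref{thm:count}. Sections~\ref{sec:limit} and~\ref{sec:natural} prove Theorems~\ref{thm:limit} and~\ref{thm:natural}. Section~\ref{sec:class} determines the patterns of length three for which \eqref{eq:main} holds, and Section~\ref{sec:final} lists what remains open.

\section{Definitions and preliminaries}\label{sec:pre}

\subsection{Permutation statistics}
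Let $\pi$ be a permutation of $[n]$. The numbers of $i$ with $\pi(i)>i$, $\pi(i)<i$ and $\pi(i)=i$ are $\exc\,\pi$, $\drop\,\pi$ and $\fix\,\pi$, and $\inv\,\pi$ is the number of inversions.

\begin{Def}
The \emph{cyclic type} of $\pi$ is the word $\omega=\omega_1\cdots\omega_n$ in which $\omega_i$ is
\begin{itemize}
\item $\tV$ if $\pi^{-1}(i)>i<\pi(i)$, that is, $i$ is a \emph{cyclic valley};
\item $\tP$ if $\pi^{-1}(i)<i>\pi(i)$, that is, $i$ is a \emph{cyclic peak};
\item $\tE$ if $\pi^{-1}(i)<i<\pi(i)$;
\item $\tD$ if $\pi^{-1}(i)>i>\pi(i)$;
\item $\tF$ if $\pi(i)=i$.
\end{itemize}
\end{Def}

This word is the colored Motzkin path of the Foata--Zeilberger bijection~\cite{FZ}. Exchanging $\tE$ and $\tD$ is the usual source of $\gamma$-positivity for excedances; see \cite{SZ}. On $\S_n(123)$, however, such an exchange can alter the number of permutations of the given type.

Write $|\omega|_{\tV}$ for the number of letters $\tV$ in $\omega$, and similarly for the other letters. The positions of the excedances carry the letters $\tV,\tE$, and their values carry the letters $\tP,\tE$. Hence $|\omega|_\tV=|\omega|_\tP$ and
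\begin{equation}\label{eq:stats}
\exc\,\pi=|\omega|_\tV+|\omega|_\tE,\quad
\drop\,\pi=|\omega|_\tV+|\omega|_\tD,\quad
\dep\,\pi=\sum_{\omega_i=\tP}i-\sum_{\omega_i=\tV}i .
\end{equation}

Two adjacent letters $\pi(i)\pi(i+1)$, with $1\le i<n$, form a \emph{descent} if $\pi(i)>\pi(i+1)$ and an \emph{ascent} otherwise. In either case the larger letter is the \emph{top} and the smaller is the \emph{bottom}. The number of descents is $\des\,\pi$. The statistic $(\cab)\,\pi$ (resp.\ $(\bca)\,\pi$) counts the pairs consisting of a descent and a letter to its right (resp.\ left) whose value lies between its bottom and its top. Using ascents instead gives $(\acb)\,\pi$ (resp.\ $(\bac)\,\pi$).

\begin{Def}
The set $\overline\S_{n,k}(\tau)$ consists of the $\pi\in\S_n(\tau)$ with $\des\,\pi=k$ such that
\begin{itemize}
\item for $\tau\in\{231,312\}$: there is no $i$ for which $i$ is a descent bottom and $i+1$ is a descent top;
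\item for $\tau\in\{132,213\}$: for every $i\in[n-1]$, $i$ is an ascent bottom or $i+1$ is an ascent top.
\end{itemize}
\end{Def}

\subsection{Ballot numbers and two classical lemmas}
For $N,e\ge0$ we have
\begin{equation}\label{eq:ballot}
B(N,e)=\frac{(2e-N+1)\,N!}{(e+1)!\,(N-e)!}=\frac{2e-N+1}{N+1}\binom{N+1}{e+1}.
\end{equation}
If $2e\ge N$, this counts the paths with $N$ steps $\pm1$, exactly $e$ of them up-steps, that start at height $0$ and never go below it. In particular $B(2e,e)=C_e$, and $B(N,e)=0$ for $e>N$.

The next lemma is a terminating form of Whipple's quadratic transformation.

\begin{lemma}\label{lem:whipple}
For integers $p,a,c\ge0$, let
\[
\Psi_p(a,c):=\sum_{i=0}^p\frac{t^i}{i!\,(p-i)!\,(a+i)!\,(a+p-i)!\,(c-i)!\,(c-p+i)!}.
\]
Then $\Psi_p(a,c)=\sum_{k=0}^{\lfloor p/2\rfloor}\psi_{p,k}(a,c)\,t^k(1+t)^{p-2k}$, where
\[
\psi_{p,k}(a,c)=\frac{(a+c+k)!}{(a+c)!\,(a+p)!\,c!\;k!\,(p-2k)!\,(a+k)!\,(c-p+k)!}.
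\]
\end{lemma}

\begin{proof}
Let $i,i'\ge0$ with $i+i'=p$. The Pfaff--Saalsch\"utz theorem \cite[Section~2.2]{Bai}, applied to ${}_3F_2(-i,-i',a+b+p+1;a+1,b+1;1)$, states that
\[
\sum_{k=0}^{\min(i,i')}\frac{(a+b+p+k)!}{k!\,(i-k)!\,(i'-k)!\,(a+k)!\,(b+k)!}
=\frac{(a+b+p)!\,(a+p)!\,(b+p)!}{i!\,i'!\,(a+i)!\,(a+i')!\,(b+i)!\,(b+i')!},
\]
with factorials read as values of the gamma function. Both sides are analytic in $b$ for $b>-p-1$, so we may take $b=c-p$. After division by $(a+c)!\,(a+p)!\,c!$, this says that the two sides of the claimed expansion have the same coefficient of $t^i$.
\end{proof}

\begin{lemma}[Mal\'o \cite{Mal}]\label{lem:malo}
If the real polynomials $\sum_i a_it^i$ and $\sum_i b_it^i$ have only real zeros and all $a_i\ge0$, then $\sum_i a_ib_it^i$ has only real zeros or is identically zero.
\end{lemma}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:sets} and \ref{thm:count}}\label{sec:proofs}

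We shall cut a $123$-avoiding permutation along the diagonal into two independent halves. Each half belongs to a set of the following kind.

\begin{Def}
For $0\le a,b\le e$, let $\A(e;a,b)$ be the set of $\alpha\in\S_e(123)$ such that
\begin{itemize}
\item[(i)] the last $a$ letters are decreasing;
\item[(ii)] the letters $1,\dots,b$ occur in decreasing order;
\item[(iii)] none of $1,\dots,b$ is among the last $a$ letters.
\end{itemize}
\end{Def}

The key fact is that its size depends on $a$ and $b$ only through their sum.

\begin{lemma}\label{lem:half}
We have $|\A(e;a,b)|=B(2e-a-b,e)$.
\end{lemma}

\begin{proof}
Both sides equal $C_e$ if $a=b=0$, and both vanish if $a+b>e$. Reflecting the graph of $\alpha$ by $(x,y)\mapsto(e+1-y,e+1-x)$ exchanges $\A(e;a,b)$ and $\A(e;b,a)$. So we may assume that $a\ge1$ and $a+b\le e$.

For $\alpha\in\S_e(123)$, let $\alpha_k$ be the subword formed by the $k$ largest letters, and let $\rho_k$ be the length of its longest decreasing suffix. The word $\alpha_{k+1}$ arises from $\alpha_k$ by inserting a new smallest letter, say with $x$ letters to its right. The result avoids $123$ exactly when $x\le\rho_k$. We then have $\rho_{k+1}=x$ if $x\ge1$, and $\rho_{k+1}=\rho_k+1$ if $x=0$. Thus $\alpha\mapsto(\rho_1,\dots,\rho_e)$ is a bijection from $\S_e(123)$ onto the integer sequences with
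\begin{equation}\label{eq:rho}
\rho_1=1,\qquad 1\le\rho_{k+1}\le\rho_k+1 .
\end{equation}
We claim that $\alpha\in\A(e;a,b)$ if and only if
\begin{equation}\label{eq:tail}
\rho_{e-b}\ge\rho_{e-b+1}\ge\dots\ge\rho_e\ge a .
\end{equation}
Condition (i) says that $\rho_e\ge a$. If (iii) holds, the last letter of $\alpha$ exceeds $b$, so none of the last $b$ insertions has $x=0$. This gives the other inequalities. Conversely, under \eqref{eq:tail} each of the last $b$ insertions has $x=\rho_{k+1}\ge a$, which gives (iii). Each of them after the first is made to the right of the previously inserted letter, because that letter is followed by $\rho_k\ge x$ letters. This gives (ii).

Now add $i$ to $\rho_{e-b+i}$ for $1\le i\le b$. This maps the sequences satisfying \eqref{eq:rho} and \eqref{eq:tail} bijectively onto those satisfying \eqref{eq:rho} and $\rho_e\ge a+b$. For the inverse, note that the latter have $\rho_{e-b+i}\ge a+i$. Reading $\rho_k$ as the height after the $k$th up-step, the latter sequences encode the nonnegative paths from height $0$ to height $a+b$ with $e$ up-steps. These paths have $2e-a-b$ steps.
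\end{proof}

\begin{proposition}\label{prop:product}
Let $\omega\in\{\tV,\tP,\tE,\tD,\tF\}^n$ satisfy $|\omega|_\tV=|\omega|_\tP$. Write $\omega=\tV^l\,u\,\tP^r$ with $l$ and $r$ maximal, and put $e=|\omega|_\tV+|\omega|_\tE$ and $d=|\omega|_\tV+|\omega|_\tD$. If $\tF$ occurs in $u$ at a place other than the first or the last, then no $\pi\in\S_n(123)$ has cyclic type $\omega$. Otherwise the number of such $\pi$ is
\[
B(l+r,e)\,B(l+r,d).
\]
\end{proposition}

\begin{proof}
Put
\[
I=\{1,\dots,l\},\quad M=\{l+1,\dots,n-r\},\quad K=\{n-r+1,\dots,n\},
\]
and $J=\{i\in M:\omega_i\ne\tF\}$. For $S,T\subseteq[n]$, the \emph{block} $ST$ is the set of points $(i,\pi(i))$ with $i\in S$ and $\pi(i)\in T$. If $\pi$ has cyclic type $\omega$, then $II$ is empty, since a point $(x,y)$ in it would satisfy both $y>x$ and $x>y$. Likewise $KK$ is empty. We claim that such a $\pi$ avoids $123$ if and only if
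\begin{itemize}
\item[(a)] $MM\subseteq\{(l+1,l+1),(n-r,n-r)\}$;
\item[(b)] each of the blocks $IJ$, $JK$, $JI$, $KJ$ is decreasing;
\item[(c)] neither $IJ\cup IK\cup JK$ nor $JI\cup KI\cup KJ$ contains an increasing triple.
\end{itemize}

Suppose that $\pi$ avoids $123$. Then (c) is clear, and so are (a) and (b) if $M$ is empty. Let $M$ be nonempty. Since $l+1$ is not a cyclic valley, there is a point $z^-$ with both coordinates at most $l+1$. Distinct points share no coordinate, so every other point with both coordinates greater than $l$ lies strictly northeast of $z^-$. Similarly, there is a point $z^+$ with both coordinates at least $n-r$, and every other point with both coordinates at most $n-r$ lies strictly southwest of $z^+$. A point of $MM$ other than $z^\pm$ would therefore be the middle of an increasing triple. Also, $z^-\in MM$ forces $z^-=(l+1,l+1)$, and $z^+\in MM$ forces $z^+=(n-r,n-r)$. This proves (a). The blocks $JK$ and $KJ$ lie northeast of $z^-$, and $IJ$ and $JI$ lie southwest of $z^+$. This proves (b).

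Conversely, assume (a)--(c). Every point off the diagonal lies in one of the six blocks in (c). If $l+1$ is fixed, then no point is southwest of $(l+1,l+1)$. The points northeast of it are those of $JK$, possibly $(n-r,n-r)$, and those of $KJ$, and by (b) they form a decreasing sequence. So $(l+1,l+1)$ lies in no increasing triple, and by symmetry neither does $(n-r,n-r)$. By (c), an increasing triple would have to meet both unions in (c). A point of the first union and a point of the second can form an increasing pair only if they lie in $JK$ and $JI$, or in $IJ$ and $KJ$. The triple would thus lie in $JK\cup JI$ or in $IJ\cup KJ$, contrary to (b). The claim follows.

Condition (a) gives the assertion about $\tF$. Assume now that $\tF$ occurs only at the ends of $u$, so that (a) just says that $JJ$ is empty. Let $X$, $Y$, $X'$, $Y'$ be the sets of $i$ with $\omega_i$ in $\{\tV,\tE\}$, $\{\tP,\tE\}$, $\{\tV,\tD\}$, $\{\tP,\tD\}$, respectively. A permutation of cyclic type $\omega$ amounts to a pair of bijections $\pi\colon X\to Y$ and $\pi^{-1}\colon X'\to Y'$, each of which sends every element to a larger one. Conditions (a)--(c) constrain the two bijections separately.

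We have $I\subseteq X\subseteq I\cup J$ and $K\subseteq Y\subseteq J\cup K$. Hence a bijection $X\to Y$ with no point in $JJ$ automatically sends every element to a larger one. Standardize it to a permutation $\alpha$ of $[e]$. Then $X\cap J$ becomes the last $e-l$ positions, and $Y\cap J$ becomes the smallest $e-r$ values. The constraints say precisely that $\alpha\in\A(e;e-l,e-r)$. By Lemma~\ref{lem:half} there are $B(l+r,e)$ choices. In the same way there are $B(l+r,d)$ choices for the bijection $X'\to Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
By Proposition~\ref{prop:product}, $H(t)=0$ unless $F\subseteq\{l+1,n-r\}$, which we now assume. To complete the cyclic type we must give the letter $\tE$ or $\tD$ to each of the $p$ elements outside $V\cup P\cup F$. These choices do not affect $l$ and $r$. Therefore
\begin{equation}\label{eq:H}
H(t)=t^v\sum_{i=0}^p\binom pi B(N,v+i)\,B(N,v+p-i)\,t^i .
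\end{equation}
This vanishes if $c<0$. Let $c\ge0$ and substitute \eqref{eq:ballot}. The two linear factors have product
\[
(h+2i)(h+2p-2i)=h(h+2p)+4i(p-i),
\]
and so
\[
H(t)=p!\,N!^2\,t^v\bigl(h(h+2p)\,\Psi_p(v+1,c)+4t\,\Psi_{p-2}(v+2,c-1)\bigr).
\]
The second term is absent if $p<2$ or $c=0$. For $c\ge1$ and $1\le k\le p/2$ we have
\[
\psi_{p-2,k-1}(v+2,c-1)=\frac{kc(v+p+1)}{N+k+1}\,\psi_{p,k}(v+1,c).
\]
Lemma~\ref{lem:whipple} now gives, in all cases, the stated expansion with
\[
\Gamma_k=p!\,N!^2\,\psi_{p,k}(v+1,c)\Bigl(h(h+2p)+\frac{4kc(v+p+1)}{N+k+1}\Bigr),
\]
which is \eqref{eq:Gamma}. These numbers are visibly nonnegative. They are integers because $H(t)$ has integer coefficients and the lowest term of $t^{v+k}(1+t)^{p-2k}$ is $t^{v+k}$.

For the zeros, note that
\[
\sum_{e\ge-1}B(N,e)\,t^{e+1}=(t-1)(1+t)^N .
\]
Let $\varphi(t)=\sum_{i=0}^p\varphi_it^i$ be real-rooted with nonnegative coefficients. Lemma~\ref{lem:malo}, applied to $t^{v+1}\varphi(t)$ and $(t-1)(1+t)^N$, shows that $\sum_i\varphi_iB(N,v+i)t^i$ is real-rooted or zero. Its coefficients are nonnegative since $N\le2v$. Apply this operation to $(1+t)^p$, reverse the $p+1$ coefficients, and apply it again. By \eqref{eq:H} the result is $t^{-v}H(t)$.
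\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:stats}, the weight $y^{\fix\,\pi}q^{\dep\,\pi}$ depends only on the triple $(V,P,F)$. In Theorem~\ref{thm:sets} we have $p-2k=n-|F|-2(v+k)$, so summing over all triples gives \eqref{eq:main}. Setting $y=0$ and $t=-1$ gives \eqref{eq:minus} with $F_m(q)=\gamma_{2m,0,m}(q)$. For $n=2m$, the difference $\sum_{i\in P}i-\sum_{i\in V}i$ attains its maximum $m^2$ only at $V=[m]$ and $P=[2m]\setminus[m]$. There \eqref{eq:H} reads $H(t)=C_m^2t^m$.
\end{proof}

\begin{example}
For $y=0$ and $n=4,6$, the right-hand side of \eqref{eq:main} is
\[
(q^2+2q^3+4q^4)\,t^2\quad\text{and}\quad
2q^8\,t^2(1+t)^2+(2q^5+4q^6+13q^7+14q^8+25q^9)\,t^3 .
\]
At $q=1$ these are the values $G_4(t)=7t^2$ and $G_6(t)=2t^2(1+t)^2+58t^3$ listed in \cite{FTHZ}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Sort the cyclic types $\tV^l\,u\,\tP^r$ by the length $j$ of the word $u'$ obtained from $u$ by deleting the letters $\tF$. Then $l+r=e+d-j$. By Proposition~\ref{prop:product}, a type with $\tF$ only at the ends of $u$ contributes $B(e+d-j,e)B(e+d-j,d)$, which is zero if $j>\min(e,d)$.

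Let $j\le\min(e,d)$ and $\delta=e-d$. The word $u$ must satisfy $|u|_\tE-|u|_\tD=\delta$, and it must neither begin with $\tV$ nor end with $\tP$. Each such word comes from exactly one type, namely the one with
\[
l=e-|u|_\tV-|u|_\tE\ge0,\qquad r=e-|u|_\tP-|u|_\tE\ge0 .
\]
The number of words $u'\in\{\tV,\tP,\tE,\tD\}^j$ with $|u'|_\tE-|u'|_\tD=\delta$ is $[z^\delta](z+2+z^{-1})^j=\binom{2j}{j+\delta}$. There are three cases.
\begin{itemize}
\item If $f=2$, then $u=\tF u'\tF$ with $u'$ unrestricted. This gives $w^{(2)}_j(\delta)$ words.
\item If $f=1$, then $u=\tF u'$ with $u'$ not ending with $\tP$, or $u=u'\tF$ with $u'$ not beginning with $\tV$. This gives $2w^{(1)}_j(\delta)$ words, except that $u=\tF$ is counted twice. That word occurs only for $e=d$, and it contributes $C_e^2$.
\item If $f=0$, inclusion--exclusion on the first and last letters gives $w^{(0)}_j(\delta)$ words. This is also correct for $j=0$ and $j=1$.\qedhere
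\end{itemize}
\end{proof}

For instance, the coefficient of $t^5$ in $G_{10}(t)$ is $42^2+3\cdot28^2+10\cdot14^2+36\cdot5^2+132=7108$, as in \cite{FTHZ}. Summing over $e$ counts $123$-avoiding derangements by a double sum, where the formula of \cite[Section~3.1]{Eli2} involves a fivefold sum.

\section{The limit law and nonreal zeros}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
To a permutation we attach its number $f$ of fixed points, the length $j$ from the preceding proof, and the difference $\delta=e-d$ between its numbers of excedances and drops. Thus $\delta\equiv n-f\pmod2$. For $1\le j\le\min(e,d)$, that proof shows that the triple $(f,j,\delta)$ has probability
\begin{equation}\label{eq:prob}
\binom2f\frac{w^{(f)}_j(\delta)\,B(N,e)\,B(N,d)}{C_n},\qquad N=n-f-j .
\end{equation}
Fix $x>0$ and a real number $\xi$, and let $j=x\sqrt n+O(1)$ and $\delta=\xi n^{1/4}+O(1)$. Both $2e-N=j+\delta$ and $2d-N=j-\delta$ are asymptotic to $x\sqrt n$. By \eqref{eq:ballot} and the local de Moivre--Laplace theorem,
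\[
B(N,e)B(N,d)\sim4^N\,\frac{8x^2\exp(-x^2)}{\pi n^2},\qquad
w^{(f)}_j(\delta)\sim\Bigl(\frac34\Bigr)^{2-f}4^j\,\frac{\exp(-\xi^2/x)}{n^{1/4}\sqrt{\pi x}} .
\]
Since $C_n\sim4^n/(\sqrt\pi\,n^{3/2})$, the probability \eqref{eq:prob} is asymptotic to $2n^{-3/4}$ times
\begin{equation}\label{eq:density}
\binom2f\Bigl(\frac14\Bigr)^f\Bigl(\frac34\Bigr)^{2-f}\cdot\frac{4x^2\exp(-x^2)}{\sqrt\pi}\cdot\frac{\exp(-\xi^2/x)}{\sqrt{\pi x}} .
\end{equation}
For each $f$, the points $(j/\sqrt n,\delta/n^{1/4})$ lie on a grid whose cells have area $2n^{-3/4}$. Spread each point mass uniformly over its cell. The resulting densities converge pointwise on $x>0$ to \eqref{eq:density}, which is the probability density of $(\Phi,R,\sqrt{R/2}\,Z)$. Scheff\'e's lemma gives convergence in distribution. As $e-n/2=(\delta-f)/2$, the first assertion follows.

For the second we use Harper's argument~\cite{Har}. Fix $f$, and let $X_n$ be the number of excedances conditioned on having $f$ fixed points. Then $(X_n-n/2)/n^{1/4}$ converges in distribution to $\sqrt{R/8}\,Z$, and in particular the variance of $X_n$ tends to infinity. Suppose that the generating polynomial of $X_n$ is real-rooted for infinitely many $n$. For these $n$, the variable $X_n$ is distributed as a sum of independent Bernoulli variables, so by Lindeberg's theorem it is asymptotically normal after standardization. By the convergence of types theorem, $\sqrt R\,Z$ would be normal. But $\mathbb ER=2/\sqrt\pi$ and $\mathbb ER^2=3/2$, so
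\[
\frac{\mathbb E(\sqrt R\,Z)^4}{\bigl(\mathbb E(\sqrt R\,Z)^2\bigr)^2}=\frac{3\,\mathbb ER^2}{(\mathbb ER)^2}=\frac{9\pi}8\ne3 ,
\]
a contradiction.
\end{proof}

\section{Natural expansions of the \texorpdfstring{$(q,t)$}{(q,t)}-Catalan numbers}\label{sec:natural}

For a permutation $\pi$ of $[n]$, define two subsets of $[n-1]$:
\[
S(\pi)=\{i: i\text{ is a descent bottom}\},\qquad T(\pi)=\{i: i+1\text{ is a descent top}\}.
\]
Let $\mathcal M_n$ be the set of pairs $(S,T)$ of subsets of $[n-1]$ such that $|S|=|T|$ and $|S\cap[i]|\ge|T\cap[i]|$ for all $i$. Read the elements of $S\setminus T$ as up-steps, those of $T\setminus S$ as down-steps, and the rest as level steps of two colors. This identifies $\mathcal M_n$ with the two-colored Motzkin paths of length $n-1$, so $|\mathcal M_n|=C_n$.

The following encoding is essentially known; see Amini~\cite{Ami} and Burstein~\cite{Bur}. We include a proof.

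\begin{lemma}\label{lem:ST}
For $\tau\in\{231,312\}$, the map $\pi\mapsto(S(\pi),T(\pi))$ is a bijection from $\S_n(\tau)$ onto $\mathcal M_n$.
\end{lemma}

\begin{proof}
The image lies in $\mathcal M_n$ because the bottom of each descent is smaller than its top. Both sets have $C_n$ elements, so it suffices to recover $\pi$ from its descent tops and bottoms.

No two descents $ab$ and $a'b'$ of $\pi$ satisfy $b<b'<a<a'$. Indeed, for $\tau=231$ the letter $b'$ would lie to the right of $ab$, and the letter $a$ to the right of $a'b'$, which is impossible. For $\tau=312$, replace right by left. Hence, if the descent tops are taken in increasing order, each is paired with the largest smaller descent bottom not yet used. This determines the descents, and so the maximal decreasing runs of $\pi$.

If a run $U$ is immediately followed by a run $U'$, then $\min U<\max U'$. For $\tau=231$ this forces $\min U<\min U'$, and for $\tau=312$ it forces $\max U<\max U'$. So the order of the runs is determined as well.
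\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
A letter whose value lies between the bottom and the top of a descent is either to its left or to its right. Thus
\begin{equation}\label{eq:area}
(\cab)\,\pi+(\bca)\,\pi=\sum_{i\in T(\pi)}i-\sum_{i\in S(\pi)}i .
\end{equation}
For $(\tau,\stat)=(231,\cab)$ or $(312,\bca)$, the left-hand side equals $\stat\,\pi$ on $\S_n(\tau)$, and $\des\,\pi=|S(\pi)|$.

Partition $\mathcal M_n$ according to the pair $(S\setminus T,\,T\setminus S)$. In a class where these two sets have size $k$, the intersection $S\cap T$ ranges over all subsets of the other $n-1-2k$ elements, and the right-hand side of \eqref{eq:area} has a constant value $s$. By Lemma~\ref{lem:ST}, the class contributes $q^st^k(1+t)^{n-1-2k}$. It has exactly one member with $S\cap T=\varnothing$, and these members correspond to the elements of $\overline\S_{n,k}(\tau)$. This proves the first two cases.

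Reversal turns $(132,\bac)$ into $(231,\cab)$ and $(213,\acb)$ into $(312,\bca)$, and it exchanges ascents and descents. In the last two cases we therefore encode $\pi$ by the pair $(S,T)$ of its reversal. Now $\des\,\pi=n-1-|S|$, and each class again contributes $q^st^k(1+t)^{n-1-2k}$. It has exactly one member with $S\cup T=[n-1]$, and these members correspond to the elements of $\overline\S_{n,k}(\tau)$.
\end{proof}

\section{Excedances and one pattern of length three: the full classification}\label{sec:class}

\begin{corollary}
Let $\tau$ be a pattern of length three. The polynomial
\[
\sum_{\pi\in\S_n(\tau)}t^{\exc\,\pi}y^{\fix\,\pi}q^{\dep\,\pi}
\]
has, for every $n$, an expansion of the form \eqref{eq:main} with coefficients in $\N[q]$ if and only if $\tau\in\{123,321\}$. Its specialization at $q=1$ has such an expansion for every $n$ if and only if $\tau\in\{123,132,213,321\}$.
\end{corollary}

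\begin{proof}
The case $123$ is Theorem~\ref{thm:main}. For $321$, where $\dep=\inv$, the generating function is by \cite[Theorem~7.3]{CEKS} the continued fraction
\[
\cfrac{1}{1-yz-\cfrac{tqz^2}{1-(1+t)qz-\cfrac{tq^3z^2}{1-(1+t)q^2z-\cdots}}}.
\]
This is a power series in $yz$, $(1+t)z$ and $tz^2$ with coefficients in $\N[q]$, as required.

The pair $(\exc,\fix)$ has the same distribution on $\S_n(321)$, $\S_n(132)$ and $\S_n(213)$; see \cite{Eli1,Eli2}. This settles $132$ and $213$ at $q=1$. The derangements of length $4$ and depth $3$ are $2341$, $2413$, $3142$ and $4123$. Only the first and the last avoid $132$, and the same holds for $213$. They contribute $t+t^3=t(1+t)^2-2t^2$, so the $q$-version fails for these two patterns.

Finally, $\D_3(231)=\{312\}$ and $\D_3(312)=\{231\}$ give $t$ and $t^2$, and neither is palindromic with center $3/2$.
\end{proof}

\section{Final remarks}\label{sec:final}

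We leave three questions open. First, our proof that $\Gamma_k\ge0$ is algebraic. A family of permutations counted by \eqref{eq:Gamma} would turn \eqref{eq:main} into a natural expansion. Second, depth and inversion number differ on $\S_n(123)$, and the cyclic type does not determine the latter. We do not know whether \eqref{eq:main} remains true with $\inv$ in place of $\dep$. Third, $G_n(t)$ is unimodal by Theorem~\ref{thm:main} and eventually not real-rooted by Theorem~\ref{thm:limit}. We have not decided whether its coefficients are always log-concave.

\end{document}
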